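# Ground-state uniqueness and residual entropy of the nearly bimodal *XY* spin glass in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the degeneracy of the *XY* Edwards–Anderson spin glass on the square lattice. The couplings may be ±*J* apart from an arbitrarily small fraction of bonds with a continuous distribution. For Ising spins such a system is extensively degenerate. For planar spins we prove that (i) on a cylinder or torus the ground state is unique up to a global O(2) transformation, with probability tending to one, and (ii) the configurational entropy of the low-lying states vanishes, even when the thermodynamic limit is taken first. The proofs continue the linear response from the rare continuous bonds to the whole lattice by a growth process of bootstrap type. The strictly bimodal distribution is not covered.

## 1. Introduction

Frustration combined with discrete couplings tends to produce many ground states. The standard setting is the Edwards–Anderson Hamiltonian, which for planar spins $\mathbf S_x=(\cos\phi_x,\sin\phi_x)$ reads

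$$
\mathcal H=-\sum_{e=\langle xy\rangle}J_e\,\gamma_e,\qquad \gamma_e=\mathbf S_x\cdot\mathbf S_y=\cos\nabla_e\phi ,\qquad \nabla_e\phi=\phi_x-\phi_y . \tag{1}
$$

For Ising spins and $\pm J$ couplings the ground-state entropy is known to be extensive [3,4]; see [5] for other discrete distributions. For *XY* spins the discrete chiral symmetry had suggested similar behavior (see the discussion in [2]). Weigel and Gingras [1,2] found instead that heuristic searches on samples of up to $28\times28$ spins always end in the same state up to symmetry. They concluded that there is no accidental degeneracy and that $\eta=0$.

This evidence leaves two questions open. Could degeneracy arise from rare bond patterns that are absent in small samples? And could there be exponentially many *nearly* degenerate states, which would act as a residual entropy in the thermodynamic limit? We know of no earlier rigorous answer. Here we answer both in the negative for distributions arbitrarily close to the bimodal one.

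We take independent couplings with a law $P$ that has no atom at zero and can be written as

$$
P=p_+P_++p_-P_-+(1-p_+-p_-)P_0,\qquad p_\pm>0 . \tag{2}
$$

Here $P_\pm$ have densities supported in $\pm[J_0,1.1J_0]$ for some $J_0>0$, and $P_0$ is otherwise arbitrary. The main example is

$$
P=\tfrac12(1-\varepsilon)(\delta_J+\delta_{-J})+\varepsilon P_c ,
$$

with any $\varepsilon>0$ and any symmetric density $P_c$.

The usual concavity argument shows only that all ground states share the values $\gamma_e$ on the continuous bonds. That is equally true for Ising spins, whose degeneracy stems from finite $\pm J$ patterns and survives for every $\varepsilon<1$. The task is therefore to show that planar spins transmit the effect of the continuous bonds into every region that contains none.

Several tools are borrowed. Special solutions that vanish beyond a lattice diagonal were used by Curtis and Morrow [6] to reconstruct resistor networks. Propagation along diagonals underlies the discrete unique continuation theorems of [7,8]. The combinatorial rule involved is known as zero forcing, studied for random sets in [9]. Growth from rare nuclei is the standard mechanism of bootstrap percolation [10].

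## 2. Continuation from sparse bonds

Let $\Omega$ be either the whole lattice, open or periodic in each direction, or a square box inside it. Let $\partial\Omega$ be the set of its sites with a neighbor outside $\Omega$. The *rim* consists of $\partial\Omega$ and any open edges. We consider the energy $\mathcal H_\Omega+G$, where $\mathcal H_\Omega$ contains the bonds inside $\Omega$ and $G$ is an arbitrary continuous function of the spins on $\partial\Omega$. Fix a large integer $\ell$, put $\rho=\ell^2$, and assume that both dimensions of $\Omega$ are at least $200\rho$.

Give each bond a label $+$, $-$ or $0$, according to the term of (2) from which its coupling is drawn. The *block* of a site $z$ is the $101\times101$ square of sites centered at $z$. We call $z$ *marked* if its block lies in $\Omega\setminus\partial\Omega$, all bonds of the block have labels $\pm$, and all its plaquettes are frustrated. Let $I$ be the set of bonds in blocks of marked sites. Given the labels and all other couplings, the vector $t=(J_e)_{e\in I}$ has a density.

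Write $D_k(z)=\{x\in\Omega:|x-z|_1\le k\}$ for a diamond. Its four *sides* are the diagonal segments at distance exactly $k$ from $z$, with the tips excluded. A *nucleus* is a marked site $z$, farther than $\ell$ from the rim, such that every side of $D_k(z)$ contains a marked site for $2\le k\le\ell$. We call $\Omega$ *good* if

- every diagonal segment of $\ell$ sites contains a marked site, and
- every $\rho\times\rho$ square contains a nucleus.

**Lemma 1.** *$\Omega$ is good with probability at least $1-C|\Omega|e^{-c\ell}$, where $C,c>0$ depend only on $P$.*

*Proof.* Fix locally a fully frustrated sign pattern. A given block carries exactly these labels with probability at least $p=(\min p_\pm)^{20200}$. A diagonal segment of $\ell$ sites contains at least $\ell/101-3$ centers of disjoint blocks in $\Omega\setminus\partial\Omega$. Hence it lacks a mark with probability at most $Ce^{-c\ell}$.

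The events that blocks carry the fixed pattern are increasing in the independent indicators that single bonds do so. By Harris' inequality, a site far from the rim is therefore a nucleus with probability at least

$$
p_0=p\prod_{k\ge2}\Big[1-(1-p)^{\lceil (k-1)/101\rceil}\Big]^4>0 .
$$

This event depends only on labels within distance $\ell+51$ in each coordinate. For large $\ell$, a $\rho\times\rho$ square thus offers at least $\ell$ independent trials. A union bound completes the proof. ∎

From now on $\Omega$ is good. All diamonds used below are centered at nuclei, do not wrap around the lattice, and meet the rim in at most one open edge. Consider two moves that enlarge a set of "known" sites:

**(a)** if a site $b$ and all its neighbors except $i$ are known, add $i$;

**(b)** if a marked site and one of its neighbors are known, add its other neighbors.

For real, nonzero conductances $c_e$ of either sign, let $(\mathcal Lv)_x=\sum_{y\sim x}c_{xy}(v_x-v_y)$. Thus $\mathcal L=\nabla^Tc\,\nabla$.

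**Lemma 2.** *For $k\ge2$, the diamond $D=D_k(z)$ is obtained from $D_2(z)$ by moves at sites whose neighbors all lie in $D$. If $\mathcal Lv=0$ at all such sites and $\nabla_ev=0$ on the bonds of $I$ inside $D$, then $v$ is constant on $D$.*

*Proof.* Suppose that $D_j(z)$ is known, with $2\le j<k$. Each of its sides contains a mark. For $j\le\ell$ this is the definition of a nucleus. For $j>\ell$ the side has at least $\ell$ sites, even if an open edge truncates it.

A site on a side has at most two outer neighbors, and consecutive sites share one. Move (b) at the mark, followed by moves (a) along the side in both directions, adds all outer neighbors of that side. Once all four sides are treated, move (a) at the tips completes $D_{j+1}(z)$.

For the second claim, $v$ is constant on $D_2(z)$, which lies in a block. Both moves preserve constancy, move (a) because $c_{bi}\neq0$. ∎

**Lemma 3.** *Let $b$ lie on a side of $Q=D_k(z)$ and have two outer neighbors. Suppose that in each direction from $b$ the side either continues for $\ell$ sites or ends at the open edge. Then there are $u^0$ supported in $Q$ and $g\in\mathbb R^I$ supported on bonds touching $Q$ such that*

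$$
\mathcal Lu^0=\nabla^Tg,\qquad u^0_b=1 .
$$

*Proof.* Otherwise the functional $u^0_b$ vanishes on the kernel of $(u^0,g)\mapsto\mathcal Lu^0-\nabla^Tg$. By linear duality there is then a $v$ with $(\mathcal Lv)_x=\delta_{xb}$ for $x\in Q$, and with $\nabla_ev=0$ on all bonds of $I$ touching $Q$.

Lemma 2 does not use the equation at $b$, so after subtracting a constant, $v=0$ on $Q$. In each direction from $b$, the side contains a mark or an end site with a single outer neighbor. In either case $v$ vanishes at the outer neighbors of that site. Moving along the side toward $b$ from both directions, we find that $v$ vanishes at both outer neighbors of $b$. Then $(\mathcal Lv)_b=0$, a contradiction. ∎

We now return to the spins. If $\Omega$ is a box, let $X$ be the set of sites at distance at least $20\rho$ from the rim. If $\Omega$ is a torus or cylinder, let $X=\Omega$. If $\Omega$ is the open lattice, let $X$ be $\Omega$ without four corner squares of side $70\rho$.

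**Proposition 4.** *Fix labels for which $\Omega$ is good, nonzero couplings outside $I$, and any $G$. For almost every $t$ compatible with the labels, any two minimizers of $\mathcal H_\Omega+G$ agree on $X$ up to one element of* O(2).

*Proof.* We use two standard facts.

- A concave function on $\mathbb R^I$ has, at almost every point, a second-order expansion with a symmetric matrix $A$. At such a point its gradient, restricted to where it exists, is differentiable with derivative $A$ [11, Theorem 13.51].
- A semialgebraic map has a semialgebraic section over its image. The image splits into finitely many $C^1$ submanifolds (cells), on each of which the section is $C^1$ and each of finitely many prescribed semialgebraic conditions holds everywhere or nowhere [12, Chapters 6 and 7].

*Step 1: linear response of a degenerate pair.* The minimum $E(t)$ of $\mathcal H_\Omega+G$ is concave. Where it is differentiable, every minimizer has $\gamma_e=-\partial E/\partial t_e$ for $e\in I$.

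Consider the triples $(t,\phi,\phi')$ with the following properties. Both configurations obey the torque balance

$$
\sum_{y\sim x}J_{xy}\sin(\phi_x-\phi_y)=0,\qquad x\notin\partial\Omega . \tag{3}
$$

They have the same vector $\gamma=(\gamma_e)_{e\in I}$, and they are not related by O(2) on $X$. In terms of the unit vectors $\mathbf S_x$ this set is semialgebraic, and it does not depend on $G$.

Project the set to $(t,\gamma)$ and choose a section $(\phi,\phi')$ and cells. We require each of the following conditions to hold everywhere or nowhere on a cell:

- $\sin\nabla_e\phi=0$ and $\cos\nabla_e\phi=0$, and the same for $\phi'$;
- each relation $\phi'_x-\phi'_y=\pm(\phi_x-\phi_y)$ or $\phi'_x-\phi'_y=\pi\pm(\phi_x-\phi_y)$ modulo $2\pi$.

Suppose the proposition fails. Then $(t,-\operatorname{grad}E(t))$ lies in one cell for a set of $t$ of positive measure. Choose a density point $t_0$ of this set at which the matrix $A$ exists. For every $w\in\mathbb R^I$ the set contains points $t_0+sw+o(s)$ as $s\to0$, so $(w,-Aw)$ is tangent to the cell. Let $u,u'$ be the derivatives of $\phi,\phi'$ along this vector. Differentiating the definition of $\gamma$ gives

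$$
(Aw)_e=\sin(\nabla_e\phi)\,\nabla_eu=\sin(\nabla_e\phi')\,\nabla_eu',\qquad e\in I. \tag{4}
$$

Differentiating (3) gives, outside $\partial\Omega$,

$$
\mathcal Lu=\nabla^Tg,\qquad g_e=-w_e\sin\nabla_e\phi\quad(e\in I), \tag{5}
$$

with $c_e=J_e\cos\nabla_e\phi$. If $c_e=0$, then $\nabla_e\phi$ is locally constant on the cell, so $\nabla_eu=0$ for all $w$. We may therefore replace every vanishing $c_e$ by $1$ without affecting (5), and Lemmas 2 and 3 apply. In the same way $\mathcal L'u'=\nabla^Tg'$, with nonzero conductances.

*Step 2: blocks are rigid.* Let $\phi^*$ be an actual minimizer at $t_0$. It has the same $\gamma$ on $I$ as $\phi$ and $\phi'$.

First, $\phi^*$ is not collinear on any marked block. A block has $100^2$ plaquettes and $20200$ bonds, of which $400$ lie on its perimeter. In a collinear state each frustrated plaquette has an unsatisfied bond, so the sum of $J_e\gamma_e$ around it is at most $2.3J_0$. The sum over the block is then at most

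$$
\big(\tfrac12\cdot2.3\cdot10^4+\tfrac12\cdot1.1\cdot400\big)J_0=11720\,J_0 .
$$

A fully frustrated square lattice admits Villain's state [13], in which $J_e\gamma_e=|J_e|/\sqrt2$ on every bond. Put the interior sites of the block into this state. Only bonds of the block change, and their sum becomes at least $(19404/\sqrt2-1.1\cdot796)J_0>12800\,J_0$. This lowers the energy, which proves the claim.

Next, let $\psi$ vanish on $\partial\Omega$. Using $\phi^*+s\psi$ as a trial state at $t_0+sw$ and comparing terms of order $s^2$ gives

$$
\tfrac12\,w\cdot Aw\le\tfrac12\sum_eJ_e\cos(\nabla_e\phi^*)(\nabla_e\psi)^2+w\cdot a,\qquad a_e=\sin(\nabla_e\phi^*)\nabla_e\psi\quad(e\in I).
$$

For $w\in\ker A$, rescaling $\psi$ by a small factor of either sign shows that $w\cdot a=0$. Since $A$ is symmetric, $a=Aw$ for some $w$.

For $e\in I$ put $\sigma_e=\sin\nabla_e\phi/\sin\nabla_e\phi^*=\pm1$, or $\sigma_e=0$ if these sines vanish. In the latter case $\nabla_eu=0$, by the choice of cells. With (4), the $w$ just found therefore gives

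$$
\nabla_eu=\sigma_e\nabla_e\psi,\qquad e\in I.
$$

Take for $\psi$ the indicator of one corner of a plaquette in a block. The gradients of $u$ sum to zero around the plaquette, so the two bonds at that corner have equal $\sigma_e$. Thus $\sigma$ is constant on each block, and it is nonzero because $\phi^*$ is not collinear there. The same argument applies to $\phi'$. We conclude that

$$
\sin\nabla_e\phi\ne0\quad(e\in I),\qquad \phi'=\pm\phi+\text{const on each marked block}. \tag{6}
$$

In particular, $g$ in (5) ranges over all of $\mathbb R^I$, and on $I$ we have $g'_e=\pm g_e$ and $\nabla_eu'=\pm\nabla_eu$.

*Step 3: localized responses occur.* Take $(u^0,g)$ from Lemma 3, and let $w$, $u$ correspond to this $g$. Let $\tilde w,\tilde g,\tilde u$ be any other response. By (4), $\tilde w\cdot Aw=-\tilde g\cdot\nabla u$. The symmetry of $A$ and of $\mathcal L$ then yields

$$
\tilde g\cdot\nabla u=g\cdot\nabla\tilde u=(\mathcal Lu^0)\cdot\tilde u=u^0\cdot\mathcal L\tilde u=\tilde g\cdot\nabla u^0 .
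$$

As $\tilde g$ is arbitrary, $\nabla_eu=\nabla_eu^0$ for all $e\in I$. Also $\mathcal L(u-u^0)=0$ outside $\partial\Omega$. By Lemma 2,

$$
u-u^0\ \text{ is constant on } D_{k+1}(z),\qquad\text{where } Q=D_k(z). \tag{7}
$$

*Step 4: agreement spreads through the bulk.* Call a $\rho\times\rho$ square a *bulk square* if its distance from the rim is at least $20\rho$. Choose a nucleus $z_0$ in one of them. After replacing $\phi'$ by $-\phi'$ if necessary, $\phi'-\phi$ is constant on its block. Let

$$
K=\{x:\ \phi'_x-\phi'_{z_0}=\phi_x-\phi_{z_0}\ \text{mod }2\pi\}.
$$

This set is the same throughout the cell. By (6), if $K$ contains a marked site and one neighbor, it contains the whole block, since the sign in (6) must then be $+$. So $K$ is closed under move (b).

Now consider move (a) at a site $b$ within distance $2\rho$ of a bulk square, and suppose that $i\notin K$. Comparing (3) at $b$ for the two configurations gives $\sin(\phi'_b-\phi'_i)=\sin(\phi_b-\phi_i)$. Hence $\phi'_b-\phi'_i=\pi-(\phi_b-\phi_i)$ throughout the cell, and so

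$$
u'_b-u'_i=-(u_b-u_i)\qquad\text{for every } w. \tag{8}
$$

Let $\mathbf m=b-i$, let $\mathbf n$ be a perpendicular unit vector, and put $j=b-\mathbf n\in K$. Choose nuclei

$$
z_1=b+\alpha\mathbf m+\beta\mathbf n,\quad \rho<\alpha,\beta\le2\rho,\qquad
z_2=i-\alpha'\mathbf m-\beta'\mathbf n,\quad 1\le\alpha',\beta'\le\rho .
$$

Set $Q=D_{\alpha+\beta}(z_1)$ and $R=D_{\alpha'+\beta'}(z_2)$. A diagonal line separates these diamonds, and $R$ contains $i$ and $j$. Lemma 3 applies to $b$ and $Q$. For the response of Step 3, equation (7) gives

$$
u_b-u_i=u_b-u_j=1 .
$$

For this response, $\nabla_eu'=\pm\nabla_eu^0=0$ on the bonds of $I$ inside $R$. Moreover, $g'$ is supported on bonds touching $Q$, so $\mathcal L'u'=0$ at every site of $R$ whose neighbors all lie in $R$. Lemma 2 gives $u'_i=u'_j$. Since $b,j\in K$,

$$
u'_b-u'_i=u'_b-u'_j=u_b-u_j=1 .
$$

This contradicts (8), so $i\in K$.

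By Lemma 2, $K\supset D_{2\rho}(z_0)$. This diamond covers the square of $z_0$ and its shifts by one lattice spacing, together with their neighboring sites. Repeating the argument with nuclei of the shifted squares shows that $K$ contains every bulk square.

*Step 5: open edges.* Let an open edge lie at height $1$. We add rows one at a time from above, using move (a) with $b=(x,y+1)$, $i=(x,y)$ and $j=(x-1,y+1)$, where $y\le20\rho$. Choose $Q$ as before, with $\mathbf m=(0,1)$ and $\mathbf n=(1,0)$. Lemma 3 allows for its truncation by the edge.

Only the proof that $u'_i=u'_j$ needs a change. Choose a nucleus $z_2=(q_1,q_2)$ with $x-5\rho<q_1\le x-4\rho$ and $q_2\le\rho$. Let $R$ be its diamond of radius $x+y-q_1-q_2$, which lies between $3\rho$ and $25\rho$. As before, $u'$ is constant on $R$.

The columns $q_1-1$ and $q_1$ of $R$ reach down to the edge. Moves (a), column by column to the right, therefore extend the constancy of $u'$ to the wedge

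$$
\{(x',y'):\ x'\ge q_1,\ x'+y'\le x+y\}.
$$

These moves take place at sites with $x'+y'<x+y$. Such sites are not adjacent to $Q$ and so carry no source. The wedge contains $i$ and $j$, as required.

On a cylinder this adds all remaining rows at both edges. On the open lattice we start from the columns at distance at least $40\rho$ from the lateral edges, and lose one column at each end per row. Doing this at all four edges covers $X$.

In every case $K\supset X$, contrary to the choice of $(\phi,\phi')$. ∎

## 3. Degeneracy and residual entropy

Taking $\Omega$ to be the whole lattice and $G=0$, Lemma 1 and Proposition 4 give the first result.

**Theorem 1.** *Let $P$ be as in (2). Consider an $L\times M$ lattice with $L\le M$, and let $200\ell^2\le L$. With probability at least $1-CLMe^{-c\ell}$ the following holds.*

1. *For open-periodic or fully periodic boundaries, the ground state is unique up to a global* O(2) *transformation.*
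2. *For open boundaries, any two ground states agree, after such a transformation, outside four corner squares of side $70\ell^2$.*

At fixed aspect ratio, the probability of an accidental degeneracy in case 1 is thus at most $C'e^{-c'\sqrt L}$. In case 2, choosing $\ell$ proportional to $\ln L$ confines any degeneracy to $O(\ln^4L)$ spins with probability tending to one.

When the ground state is unique, the zero-temperature correlations $\langle\mathbf S_x\cdot\mathbf S_y\rangle$ form a Gram matrix of rank at most two and trace $N=LM$. Hence

$$
\chi_{\rm SG}=N^{-1}\sum_{x,y}\langle\mathbf S_x\cdot\mathbf S_y\rangle^2\ge N/2 ,
$$

which is the statement $\eta=0$.

Uniqueness in finite samples does not exclude splittings that vanish as $L\to\infty$. These can be controlled because Proposition 4 holds for every $G$. Consider $L\times L$ samples with any of the boundary conditions above. Let $E_0$ be the ground-state energy and $[\,\cdot\,]$ the disorder average. We measure near-degeneracy in two ways.

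- For a bond $e$, let $\omega_e(\delta)$ be the difference between the largest and smallest values of $\gamma_e$ among configurations of energy at most $E_0+\delta$.
- Let $\mathcal N(\delta,r)$ be the largest number of configurations of energy at most $E_0+\delta N$ such that any two satisfy $\sum_e(\gamma_e-\gamma'_e)^2\ge r^2N$.

A resolution $r>0$ is needed to count states of continuous spins.

**Theorem 2.** *Let $P$ be as in (2). For a bond $e$ at the center of the sample, and for every $r>0$,*

$$
\lim_{\delta\downarrow0}\ \limsup_{L\to\infty}\ [\omega_e(\delta)]=0,\qquad
\lim_{\delta\downarrow0}\ \limsup_{L\to\infty}\ \frac{[\ln\mathcal N(\delta,r)]}{N}=0 .
$$

*Proof.* Let $\Omega$ be a box of side $200\rho$ centered at $e$. Let $\omega(\delta;G,t)\le2$ be the spread of $\gamma_e$ over configurations within $\delta$ of the minimum of $\mathcal H_\Omega+G$. Let $\mathcal G_B$ be the set of functions of the angles on $\partial\Omega$ with minimum zero and Lipschitz constant at most $B$. It is compact in the uniform norm.

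Fix good labels and the couplings in $\Omega$ other than $t$. Writing $\mathbb E_t$ for the average over $t$, we claim that

$$
\sup_{G\in\mathcal G_B}\mathbb E_t\,\omega(\delta;G,t)\to0\qquad(\delta\downarrow0). \tag{9}
$$

Indeed, if $\delta_k\to0$ and $G_k\to G$ uniformly, then compactness of the configuration space gives

$$
\limsup_k\omega(\delta_k;G_k,t)\le\omega(0;G,t).
$$

The right-hand side vanishes for almost every $t$ by Proposition 4. Dominated convergence and the compactness of $\mathcal G_B$ yield (9).

Now add $\kappa h_f$ to every coupling $J_f$ not inside $\Omega$, where the $h_f$ are independent standard Gaussians and $0\le\kappa\le1$. Let $G$ be the energy of these bonds, minimized over the exterior spins and shifted to have minimum zero. This function is independent of the couplings inside $\Omega$. Its Lipschitz constant is at most the sum of $|J_f|+|h_f|$ over the bonds leaving $\Omega$.

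Given $\zeta>0$, first choose $\ell$ so that $\Omega$ is good with probability at least $1-\zeta/6$. Next choose $B$ so that $G\in\mathcal G_B$ with probability at least $1-\zeta/6$. By (9) and dominated convergence there is then a $\delta_0>0$ with

$$
[\omega(\delta_0;G,t)]\le\zeta , \tag{10}
$$

where the average now includes $h$. This holds uniformly in $L$, in $\kappa$, and in all bonds $e$ whose box fits into the sample. At $\kappa=0$, a configuration within $\delta_0$ of $E_0$ restricts to one within $\delta_0$ of the minimum of $\mathcal H_\Omega+G$. This proves the first limit.

For the second limit, add $\kappa h_f$ to *all* couplings. Let $\phi^\kappa$ be a ground state of the perturbed system, and put $\Delta=E_0(J)-\mathbb E_hE_0(J+\kappa h)$. Since the unperturbed energy of $\phi^\kappa$ is at least $E_0(J)$,

$$
\Delta\le\kappa\sum_e\mathbb E_h\big(h_e\,\gamma_e(\phi^\kappa)\big). \tag{11}
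$$

Fix $e$ and its box. Let $\gamma_e^-$ be the smallest value of $\gamma_e$ among the minimizers of $\mathcal H_\Omega+G$, with the perturbation omitted inside $\Omega$. It is independent of $h_e$, so $[h_e\gamma_e^-]=0$. The restriction of $\phi^\kappa$ lies within $2\kappa\sum_{f\subset\Omega}|h_f|$ of that minimum. As $\omega(\delta_0;G,t)$ is also independent of $h_e$, equation (10) gives

$$
\big|[h_e\gamma_e(\phi^\kappa)]\big|\le\zeta+2\,\mathbb E_h\Big(|h_e|\,\mathbf 1\Big\{2\kappa\sum_{f\subset\Omega}|h_f|>\delta_0\Big\}\Big).
$$

The last term vanishes as $\kappa\downarrow0$. The $o(N)$ bonds whose box does not fit contribute at most $1$ each to the sum in (11). Since $\zeta$ was arbitrary,

$$
\lim_{\kappa\downarrow0}\ \limsup_{L\to\infty}\frac{[\Delta]}{\kappa N}=0 . \tag{12}
$$

Sudakov's inequality [14, Theorem 3.18] states that $n$ vectors $v_i$ at mutual Euclidean distances at least $d$ satisfy $\mathbb E\max_i h\cdot v_i\ge c_Sd\sqrt{\ln n}$, with a universal $c_S>0$. Using the $\mathcal N(\delta,r)$ configurations as trial states for the perturbed system, we obtain

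$$
\Delta\ge\kappa\,c_S\,r\sqrt{N\ln\mathcal N}-\delta N .
$$

Divide by $\kappa N$ and average. Then let $L\to\infty$, $\delta\downarrow0$ and $\kappa\downarrow0$, in this order. By (12), $[\sqrt{N^{-1}\ln\mathcal N}]$ tends to zero. Finally, the vectors $(\gamma_e)$ lie in a ball of radius $\sqrt{2N}$ in at most $2N$ dimensions. A volume bound shows that $N^{-1}\ln\mathcal N$ is bounded in terms of $r$ alone, and the second limit follows. ∎

## 4. Conclusions

An arbitrarily small concentration of continuous bonds removes all accidental degeneracy from large *XY* spin-glass samples on the cylinder and the torus, which implies $\eta=0$. It also removes the residual configurational entropy in the thermodynamic limit. For these distributions, the picture inferred numerically in [1,2] is thus a theorem, and it extends to nearly degenerate states. The contrast with Ising spins comes from the linear response of planar spins, which cannot vanish on the sparse continuous bonds without vanishing in between.

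The results have the following limits.

- The endpoint $\varepsilon=0$, which is the distribution simulated in [1], remains open, because the proof differentiates with respect to the couplings.
- For fully open boundaries, degeneracies at the four corners are not excluded.
- The constants in Lemma 1 are very poor, so the theorems give no information at the simulated sizes.
- We obtain no new information on the stiffness exponents $\theta_s$ and $\theta_c$.

Some hypothesis at zero coupling is necessary, since bond dilution creates free spins at positive density.
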